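\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Dau}{\mathfrak{Dau}}
\newcommand{\pDau}{\mathfrak{pDau}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\tn}[1]{\vert\!\vert\!\vert #1\vert\!\vert\!\vert}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Transfinite Daugavet property and duality in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We answer three questions of Avil\'es, Langemets, Mart\'in and Rueda Zoca. There are norms on $L_1[0,1]$, arbitrarily close to the usual one, whose duals have the Daugavet property but fail its version for countable families. The Daugavet index of an $\ell_\infty$-sum may be smaller than the minimum of the indices of the summands, and we characterise when the sum has the $\kappa$-Daugavet property. Every positive integer is the perfect Daugavet index of some Banach space. We also prove that the dual of an $L$-embedded space with the Daugavet property always has the $\omega$-perfect Daugavet property, in a uniform way.
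\end{abstract}

\section{Introduction}
\bigskip

The \textit{Daugavet property} of a Banach space $X$, named after \cite{dau}, is the validity of the identity
$$\Vert I+T\Vert=1+\Vert T\Vert$$
for all operators $T:X\longrightarrow X$ of rank one. By \cite{kssw}, it holds exactly when, given finitely many $a_1,\ldots,a_n\in S_X$ and $\eps>0$, each slice of $B_X$ contains a point $x$ with $\Vert a_i+x\Vert>2-\eps$ for all $i$. The monograph \cite{kmrw} contains an account of the theory.

A. Avil\'es, J. Langemets, M. Mart\'in and A. Rueda Zoca \cite{almr} have recently studied what happens for larger families. Given a cardinal $\kappa$, the space $X$ has the \textit{$\kappa$-Daugavet property} if the above condition holds for all families of at most $\kappa$ unit vectors. It has the \textit{$\kappa$-perfect Daugavet property} if one can even get $\Vert a+x\Vert=2$ for all members $a$ of the family. The least cardinals for which these properties fail are denoted by $\Dau(X)$ and $\pDau(X)$. Thus $\pDau(X)\leq\Dau(X)$, and $X$ has the Daugavet property if, and only if, $\Dau(X)\geq\omega$. The last section of \cite{almr} poses, among others, the following problems.
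\begin{enumerate}
\item[(a)] Is there a dual Banach space $X$ with $\Dau(X)=\omega$?
\item[(b)] Is each of the two indices of an arbitrary $\ell_\infty$-sum equal to the minimum of the corresponding indices of the summands?
\item[(c)] Does $\pDau(X)>1$ imply $\pDau(X)\geq\omega$?
\end{enumerate}

Problem (a) asks whether weak-star compactness can fail to take us from finite families to countable ones. It succeeds if only $w^*$-slices are considered \cite[Lemma 2.12]{kssw}. For arbitrary slices, it is proved in \cite{almr} that $\Dau(L_\infty[0,1])$ is the cofinality of the null ideal and that $\mathrm{Lip}_0(M)$ has the $\omega$-perfect Daugavet property for every complete length space $M$. The value $\omega$ is obtained there for a space which is isomorphic to a dual. Concerning (b), the same paper establishes the formulae for arbitrary $\ell_1$-sums and for finite $\ell_\infty$-sums, while for infinite $\ell_\infty$-sums it gives the inequality $\leq$ and treats the case of $C(K)$ spaces. It also answers (c) affirmatively for $C(K)$ spaces. In general it was not known whether the $1$-perfect Daugavet property implies the $2$-perfect one.

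We will solve the three problems. In Section \ref{secsums} we show that an $\ell_\infty$-sum has the $\kappa$-Daugavet property precisely when its summands have it in a uniform way (Theorem \ref{teosums}). In Section \ref{secdual} we construct dual norms on $L_\infty$ for which this uniformity is lost. On the one hand, this gives an affirmative answer to (a) by means of an arbitrarily small perturbation of the norm of $L_1[0,1]$ (Theorem \ref{teodual}). On the other hand, it gives a negative answer to (b), even when all the summands coincide (Theorem \ref{teocounter}). In Section \ref{secLemb} we prove that no $L$-embedded space can be the predual of a solution to (a) (Theorem \ref{teoLemb}). Section \ref{secperfect} answers (c) in the negative: the perfect index takes every positive finite value, even among spaces with $\Dau(X)$ as large as we please (Theorem \ref{teoperfect}). Section \ref{secopen} collects some remarks and questions.

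\section{Notation and preliminaries}
\bigskip

All Banach spaces will be real and non-zero. We write $B_X$, $S_X$ and $X^*$ for the closed unit ball, the unit sphere and the dual of $X$. A \textit{slice} of $B_X$ is a non-empty intersection of $B_X$ with an open half-space. A Banach space $Y$ is \textit{$L$-embedded} if $Y^{**}=Y\oplus_1 Z$ for some subspace $Z$ (see \cite[Chapter IV]{hww}). If $X$ is a sum of spaces $X_i$, then $x(i)$ is the $i$-th coordinate of $x\in X$ and $j_i:X_i\longrightarrow X$ is the canonical embedding.

Given $A\subseteq S_X$ and $0\leq\eps<1$, put
$$\Lambda_\eps(A):=\{x\in B_X:\Vert a+x\Vert\geq 2-\eps\ \mbox{ for all }a\in A\}.$$
A subset of $B_X$ meets all the slices if, and only if, its convex hull is dense in $B_X$. This gives the following reformulation from \cite[Section 3]{almr}, which we will use without further mention.

\begin{lemma}
A Banach space $X$ has the $\kappa$-Daugavet property if, and only if,
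\begin{equation}\label{eqhull}
B_X=\overline{\conv}\,\Lambda_\eps(A)\quad\mbox{for every }A\subseteq S_X\mbox{ with }\vert A\vert\leq\kappa
\end{equation}
holds for every $0<\eps<1$. It has the $\kappa$-perfect Daugavet property if, and only if, \eqref{eqhull} holds for $\eps=0$.
\end{lemma}

We will need to count the points which are used in \eqref{eqhull}. Let $\conv_N C$ be the set of convex combinations of at most $N$ points of $C$, and define
$$d_N(X,\kappa,\eps):=\sup\left\{\dist\bigl(b,\conv_N\Lambda_\eps(A)\bigr): b\in B_X,\ A\subseteq S_X,\ \vert A\vert\leq\kappa\right\},$$
where the distance to the empty set is infinite. For $\kappa=1$ this is, up to an inessential normalisation, the quantity introduced by D. Bilik, V. Kadets, R. Shvidkoy and D. Werner \cite[Section 6]{bksw}. Their \textit{uniform Daugavet property} amounts to $\lim_N d_N(X,1,\eps)=0$ for every $\eps>0$, and it is equivalent to the Daugavet property of the ultrapowers of $X$ \cite[Corollary 6.5]{bksw}.

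By an \textit{average of $M$ points} we mean their arithmetic mean, with repetitions allowed. Rounding the coefficients shows that, for $C\subseteq B_X$,
\begin{equation}\label{eqround}
\begin{array}{c}\mbox{each point of $\conv_N C$ is at distance at most $2N/M$}\\ \mbox{from an average of $M$ points of $C$.}\end{array}
\end{equation}

Finally, we recall \cite[Lemma 2.8]{kssw}.

\begin{lemma}\label{lemkssw}
Let $Y$ have the Daugavet property, let $E\subseteq Y$ be a finite-dimensional subspace and let $\delta>0$. Then every slice of $B_Y$ contains a point $q$ such that $\Vert e+tq\Vert\geq(1-\delta)(\Vert e\Vert+\vert t\vert)$ for all $e\in E$ and $t\in\mathbb R$.
\end{lemma}

\section{The Daugavet indices of $\ell_\infty$-sums}\label{secsums}
\bigskip

Throughout this section $X$ is the $\ell_\infty$-sum of a family $\{X_i:i\in I\}$ of Banach spaces. The next result identifies the condition which is missing in problem (b).

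\begin{theorem}\label{teosums}
Let $\kappa$ be an infinite cardinal. The following assertions are equivalent:
\begin{enumerate}
\item $X$ has the $\kappa$-Daugavet property.
\item Every $X_i$ has the $\kappa$-Daugavet property and, given $0<\eps<1$ and $\delta>0$, there is $N\in\mathbb N$ such that $d_N(X_i,\kappa,\eps)\leq\delta$ for all but finitely many $i\in I$.
\end{enumerate}
The same equivalence holds for the $\kappa$-perfect Daugavet property, with $\eps=0$ in (2).
\end{theorem}

\begin{proof}
Fix $0\leq\eps<1$. It suffices to prove that $X$ satisfies \eqref{eqhull} for this $\eps$ if, and only if, all the $X_i$ do and the condition on $d_N$ holds for this $\eps$.

(1)$\Rightarrow$(2). Since $2-\eps>1$, for every $A\subseteq S_{X_i}$ we have
\begin{equation}\label{eqcoord}
x\in\Lambda_\eps(j_iA)\ \Longrightarrow\ x(i)\in\Lambda_\eps(A).
\end{equation}
So each $X_i$ inherits \eqref{eqhull}. Suppose that the condition on $d_N$ fails for some $\delta>0$. Then there are distinct indices $i_N$, sets $A_N\subseteq S_{X_{i_N}}$ with $\vert A_N\vert\leq\kappa$, and points $b_N\in B_{X_{i_N}}$ such that
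$$\dist\bigl(b_N,\conv_N\Lambda_\eps(A_N)\bigr)>\delta\qquad(N\in\mathbb N).$$
The set $A:=\bigcup_N j_{i_N}A_N$ has cardinality at most $\kappa$. Take $b\in B_X$ with $b(i_N)=b_N$ for all $N$. Looking at the coordinate $i_N$ and using \eqref{eqcoord}, we get $\dist(b,\conv_N\Lambda_\eps(A))>\delta$ for every $N$. This contradicts \eqref{eqhull}.

(2)$\Rightarrow$(1). Let $A\subseteq S_X$ with $\vert A\vert\leq\kappa$, let $b\in B_X$ and let $\delta>0$. Put
$$A_i:=\{a(i)/\Vert a(i)\Vert:a\in A,\ a(i)\neq0\}.$$
Applying \eqref{eqhull} to each of the finitely many exceptional summands, we find a single $N$ such that $\dist(b(i),\conv_N\Lambda_\eps(A_i))<2\delta$ for all $i\in I$. Choose $M>2N/\delta$. By \eqref{eqround}, for each $i$ there are $x_1(i),\ldots,x_M(i)\in\Lambda_\eps(A_i)$ whose average is within $3\delta$ of $b(i)$. This defines $x_1,\ldots,x_M\in B_X$, whose average is within $3\delta$ of $b$. If $a\in A$ and $a(i)\neq0$, then
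$$\Vert a(i)+x_r(i)\Vert\geq\left\Vert\frac{a(i)}{\Vert a(i)\Vert}+x_r(i)\right\Vert-(1-\Vert a(i)\Vert)\geq1+\Vert a(i)\Vert-\eps.$$
Taking the supremum over $i$ we obtain $x_r\in\Lambda_\eps(A)$, which finishes the proof.
\end{proof}

For finite families of vectors no uniformity is required. For the Daugavet property itself this goes back to P. Wojtaszczyk \cite{woj}, and we will need the perfect version.

\begin{proposition}\label{propfinite}
Let $n\in\mathbb N$. If every $X_i$ has the $n$-perfect Daugavet property, then so does $X$.
\end{proposition}

\begin{proof}
Let $a_1,\ldots,a_n\in S_X$, $b\in B_X$ and $\delta>0$. Let $P$ be the set of those $l$ for which there is an index $i(l)$ with $\Vert a_l(i(l))\Vert=1$, and put $J:=\{i(l):l\in P\}$. By \eqref{eqround} there is $M>2/\delta$ such that, for each $i\in J$, the point $b(i)$ is within $\delta$ of the average of certain
$$x_1(i),\ldots,x_M(i)\in\Lambda_0(\{a_l(i):l\in P,\ i(l)=i\}).$$
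If $l\notin P$, then $\Vert a_l(i)\Vert\to1$ along a sequence of distinct indices. Hence there are pairwise disjoint sets $I_{l,r}\subseteq I\setminus J$, for $l\notin P$ and $1\leq r\leq M$, such that $\sup_{i\in I_{l,r}}\Vert a_l(i)\Vert=1$. For $i\notin J$, put $x_r(i):=a_l(i)$ if $i\in I_{l,r}$ for some $l$, and $x_r(i):=b(i)$ otherwise. Then $\Vert a_l+x_r\Vert=2$ for all $l$ and $r$. At each $i\notin J$ at most one of the $x_r(i)$ differs from $b(i)$, so the average of $x_1,\ldots,x_M$ is within $\delta$ of $b$.
\end{proof}

\section{A dual space with Daugavet index $\omega$}\label{secdual}
\bigskip

In view of Theorem \ref{teosums}, we look for Daugavet spaces in which the averages in \eqref{eqhull} have to be long. Adding up longer and longer examples of this kind is the way in which V. Kadets and D. Werner \cite[Theorem 3.3]{kw} separated the Daugavet property from its uniform version. Their summands are separable subspaces of $L_1$ of Bourgain--Rosenthal type, so they are not dual spaces and their index is $\omega$. We need a different construction.

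Fix $1\leq c<2$ and infinite cardinals $\kappa$ and $\lambda$ such that
\begin{equation}\label{eqcard}
\kappa<\lambda\qquad\mbox{or}\qquad\kappa=\lambda=\omega.
\end{equation}
Let $K:=\{0,1\}^\lambda$, with the product $\sigma$-algebra and the usual probability $\nu$. Given $n\in\mathbb N$, let $T$ be the set of finite words in the letters $1,\ldots,n$, and let $\Omega:=K^T$, with the product probability $\mu$. A point of $\Omega$ is thus a labelling of the $n$-ary tree. Define $\rho:\Omega\longrightarrow K$ and $p_1,\ldots,p_n:\Omega\longrightarrow\Omega$ by
$$\rho(t):=t(\emptyset),\qquad p_j(t)(s):=t(js)\quad(s\in T).$$
So $\rho(t)$ is the label of the root and $p_j(t)$ is the $j$-th subtree. The maps $\rho,p_1,\ldots,p_n$ are independent, $\rho$ has law $\nu$, and each $p_j$ preserves $\mu$.

Let $X_n$ be the space $L_\infty(\mu)$ with the norm
$$\tn{g}:=\max\left\{\Vert g\Vert_\infty,\ \frac1c\max_{1\leq j\leq n}\Vert g-g\circ p_j\Vert_\infty\right\}.$$
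Then $\Vert g\Vert_\infty\leq\tn{g}\leq\frac2c\Vert g\Vert_\infty$, and the constant function $\one$ has norm one. The operators $g\mapsto g\circ p_j$ are weak-star continuous, so $B_{X_n}$ is weak-star closed. Consequently $X_n=Y_n^*$, where $Y_n$ is $L_1(\mu)$ with a norm satisfying
\begin{equation}\label{eqpredual}
\frac c2\Vert f\Vert_1\leq\Vert f\Vert\leq\Vert f\Vert_1.
\end{equation}

We first check that $n$ points are too few to approximate $\one$.

\begin{lemma}\label{lemslow}
Let $0\leq\eps<1$ and let $x_1,\ldots,x_n\in B_{X_n}$ satisfy
$$\tn{x_j-\one}\geq1+\tn{x_j}-\eps\qquad(1\leq j\leq n).$$
Then every convex combination of $x_1,\ldots,x_n$ is at distance at least $2-c-\eps$ from $\one$. In particular, $d_n(X_n,1,\eps)\geq2-c-\eps$.
\end{lemma}

\begin{proof}
Put $\tau_j:=\tn{x_j}$ and pick $\eta>0$. The second term in the norm of $x_j-\one$ is the same as for $x_j$, so it is at most $\tau_j<1+\tau_j-\eps$. Therefore $\Vert\one-x_j\Vert_\infty\geq1+\tau_j-\eps$. As $x_j\leq\one$, the set
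$$E_j:=\{x_j<-\tau_j+\eps+\eta\}$$
has positive measure. By independence, so does $E:=\bigcap_{j=1}^np_j^{-1}(E_j)$. For almost every $t\in E$ and for all $j$,
$$x_j(t)\leq x_j(p_jt)+c\tau_j<(c-1)\tau_j+\eps+\eta\leq c-1+\eps+\eta.$$
Any convex combination of the $x_j$ obeys the same bound on $E$, and $\eta$ was arbitrary. The last assertion follows because the points of $\Lambda_\eps(\{-\one\})$ satisfy the hypothesis.
\end{proof}

In order to see that many more points do suffice, we need a suitable colouring of the labels.

\begin{lemma}\label{lemcolour}
Let $F$ be a non-empty finite set and let $\mathcal E$ be a family of at most $\kappa$ subsets of $\Omega$ of positive measure. Then there is a measurable map $\pi:K\longrightarrow F\times\{0,1\}$ such that the sets
$$G_\varphi:=\{t\in\Omega:\pi(\rho t)=(\varphi,1)\ \mbox{ and }\ \pi(\rho p_jt)=(\varphi,0)\mbox{ for }1\leq j\leq n\}$$
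satisfy $\mu(G_\varphi\cap E)>0$ for all $\varphi\in F$ and $E\in\mathcal E$.
\end{lemma}

\begin{proof}
Assume first that $\kappa<\lambda$. Every $E\in\mathcal E$ depends on countably many coordinates of $\Omega=\{0,1\}^{\lambda\times T}$. So there are arbitrarily large finite sets $J\subseteq\lambda$ such that no $E\in\mathcal E$ depends on the coordinates in $J\times T$. Take a surjective $\pi$ which depends only on the coordinates in such a set $J$. Then each $G_\varphi$ has positive measure and is independent of each $E$.

Assume now that $\kappa=\lambda=\omega$. The measurable maps $K\longrightarrow F\times\{0,1\}$, modulo null sets, form a complete metric space for the distance $\nu(\pi\neq\pi')$. By Baire's theorem it is enough to show that, for fixed $\varphi$ and $E$, the condition $\mu(G_\varphi\cap E)>0$ defines a dense open set. It is open because replacing $\pi$ with $\pi'$ alters $G_\varphi$ on a set of measure at most $(n+1)\nu(\pi\neq\pi')$.

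To prove density, split $K$ into $2^k$ cells of equal measure, where $n2^{-k}<\mu(E)$. The probability that $\rho t$ shares its cell with one of the $\rho p_jt$ is at most $n2^{-k}$. Hence there are cells $C_0,C_1,\ldots,C_n$, with $C_0$ different from the others, such that
$$\mu\bigl(\{t\in E:\rho t\in C_0\ \mbox{ and }\ \rho p_jt\in C_j\mbox{ for }1\leq j\leq n\}\bigr)>0.$$
Given any $\pi$, redefine it as $(\varphi,1)$ on $C_0$ and as $(\varphi,0)$ on $C_1\cup\dots\cup C_n$. The new map satisfies the condition, and its distance to $\pi$ is at most $(n+1)2^{-k}$. Since $k$ can be arbitrarily large, we are done.
\end{proof}

\begin{proposition}\label{propXn}
For every $N\in\mathbb N$ we have $d_N(X_n,\kappa,0)\leq4(n+1)/N$. In particular, $X_n$ has the $\kappa$-perfect Daugavet property.
\end{proposition}

\begin{proof}
Let $A\subseteq S_{X_n}$ with $\vert A\vert\leq\kappa$, and let $b\in B_{X_n}$. Consider the operators $L_0g:=g$ and $L_jg:=(g-g\circ p_j)/c$ for $1\leq j\leq n$, so that $\tn{g}=\max_{0\leq j\leq n}\Vert L_jg\Vert_\infty$. For each $a\in A$ choose $j(a)\in\{0,\ldots,n\}$ and $\sigma(a)\in\{-1,1\}$ such that all the sets
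$$E_{a,k}:=\{\sigma(a)L_{j(a)}a>1-1/k\}\qquad(k\in\mathbb N)$$
have positive measure. Apply Lemma \ref{lemcolour} to these sets, with $F:=\{1,\ldots,N\}\times\{-1,1\}$. For $1\leq r\leq N$, let $D_r\subseteq K$ be the set on which the first entry of $\pi$ is $(r,1)$ or $(r,-1)$. Put
$$H_r:=\{t\in\Omega:\rho t\in D_r\ \mbox{ or }\ \rho p_jt\in D_r\mbox{ for some }j\}$$
and define
$$x_r(t):=\left\{\begin{array}{lll}
b(t)&\mbox{if }t\notin H_r,&\mbox{(i)}\\
\sigma&\mbox{if }t\in G_{(r,\sigma)},&\mbox{(ii)}\\
\sigma(1-c)&\mbox{if }\pi(\rho t)=((r,\sigma),0),&\mbox{(iii)}\\
0&\mbox{otherwise.}&\mbox{(iv)}
\end{array}\right.$$
The cases are mutually exclusive, and $\Vert x_r\Vert_\infty\leq1$.

Let us prove that $\vert x_r(t)-x_r(p_jt)\vert\leq c$ almost everywhere. In cases (iii) and (iv) the value has modulus at most $c-1$, so the inequality holds as soon as $t$ or $p_jt$ falls in one of them. If $t$ falls in (ii), then $p_jt$ falls in (iii). If $t$ falls in (i), then $\rho p_jt\notin D_r$, so $p_jt$ does not fall in (ii). The only possibility left is that both points fall in (i), and then the inequality follows from $\tn{b}\leq1$. Thus $x_r\in B_{X_n}$.

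On $G_{(r,\sigma)}$ we have $x_r=\sigma$ and $x_r\circ p_j=\sigma(1-c)$, so $L_jx_r=\sigma$ there for every $0\leq j\leq n$. Given $a\in A$ and $k\in\mathbb N$, it follows that
$$\sigma(a)L_{j(a)}(a+x_r)>2-1/k$$
on $E_{a,k}\cap G_{(r,\sigma(a))}$, which has positive measure. Hence $x_r\in\Lambda_0(A)$.

Finally, the sets $D_r$ are pairwise disjoint, so each $t$ belongs to at most $n+1$ of the sets $H_r$. Consequently
$$\tn{b-\tfrac1N\textstyle\sum_rx_r}\leq2\,\Vert b-\tfrac1N\textstyle\sum_rx_r\Vert_\infty\leq\dfrac{4(n+1)}N,$$
as desired.
\end{proof}

We can now solve problem (a).

\begin{theorem}\label{teodual}
For every $0<\eta\leq1/2$ there is a norm on $L_1[0,1]$ with
$$(1-\eta)\Vert f\Vert_1\leq\Vert f\Vert\leq\Vert f\Vert_1\qquad(f\in L_1[0,1])$$
whose dual space $X$ satisfies $\pDau(X)=\Dau(X)=\omega$.
\end{theorem}

\begin{proof}
Take $\kappa=\lambda=\omega$ and $c:=2(1-\eta)$. Each of the spaces $L_1(\mu)$ is isometric to $L_1[0,1]$, and so is their $\ell_1$-sum. By \eqref{eqpredual}, the $\ell_1$-sum of the $Y_n$ is $L_1[0,1]$ with a norm as in the statement. Its dual $X$ is the $\ell_\infty$-sum of the $X_n$.

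Propositions \ref{propXn} and \ref{propfinite} give $\pDau(X)\geq\omega$. On the other hand, put $\eps:=(2-c)/2$. Lemma \ref{lemslow} gives
$$d_N(X_n,\omega,\eps)\geq d_n(X_n,1,\eps)\geq\eps\qquad\mbox{whenever }n\geq N.$$
By Theorem \ref{teosums}, $X$ fails the $\omega$-Daugavet property. So $\Dau(X)\leq\omega$.
\end{proof}

The same spaces refute both formulae in problem (b).

\begin{theorem}\label{teocounter}
For every infinite cardinal $\kappa$ there is a dual Banach space $W$ such that
$$\Dau(W)\geq\pDau(W)>\kappa\qquad\mbox{and}\qquad\Dau(\ell_\infty(W))=\pDau(\ell_\infty(W))=\omega.$$
\end{theorem}

\begin{proof}
Take $\lambda:=\kappa^+$ and $c:=1$. Let $W$ be the $\ell_1$-sum of the $X_n$, which is the dual of the $c_0$-sum of the $Y_n$. The perfect index of an $\ell_1$-sum is the minimum of the perfect indices of the summands \cite{almr}. Hence $\pDau(W)>\kappa$ by Proposition \ref{propXn}, and $\pDau(\ell_\infty(W))\geq\omega$ by Proposition \ref{propfinite}.

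If $x\in\Lambda_{1/2}(\{-j_n\one\})\subseteq B_W$, then
$$\tfrac32\leq\Vert x-j_n\one\Vert\leq\tn{x(n)-\one}+1-\tn{x(n)},$$
so $x(n)$ satisfies the hypothesis of Lemma \ref{lemslow} with $\eps=1/2$. Looking at the $n$-th coordinate we deduce that $d_n(W,1,1/2)\geq1/2$ for every $n$. Now Theorem \ref{teosums} shows that $\ell_\infty(W)$ fails the $\omega$-Daugavet property.
\end{proof}

\section{Duals of $L$-embedded spaces}\label{secLemb}
\bigskip

The usual norm of $L_1[0,1]$ is $L$-embedded. We will show that this alone rules out the behaviour found in Theorem \ref{teodual}.

Let $Y^{**}=Y\oplus_1Z$. J. Becerra Guerrero and M. Mart\'in \cite[Theorem 2.2]{bm} proved that $Y^*$ has the Daugavet property if $B_Z$ is weak-star dense in $B_{Y^{**}}$. A. Rueda Zoca \cite[Theorem 3.4]{rz} proved that this density holds whenever $Y$ is separable and has the Daugavet property, and \cite{lr} covers density character $\omega_1$. We need that fact for arbitrary $Y$, so we include a proof. It rests on the behaviour of cluster points of almost isometric $\ell_1$-sequences, a tool which is familiar from the work of H. Pfitzner \cite{pf}.

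\begin{lemma}\label{lemnorming}
Assume that $Y$ has the Daugavet property and that $Y^{**}=Y\oplus_1Z$. Then $\sup\{z(a):z\in B_Z\}=1$ for every $a\in S_{Y^*}$.
\end{lemma}

\begin{proof}
Pick $0<\eta<1$. Repeated use of Lemma \ref{lemkssw} produces a sequence $(q_k)$ in $B_Y$ such that $a(q_k)>1-\eta$ for all $k$ and
$$\Bigl\Vert\sum_kt_kq_k\Bigr\Vert\geq(1-\eta)\sum_k\vert t_k\vert$$
for all finitely supported scalar sequences $(t_k)$. Let $p+z$, with $p\in Y$ and $z\in Z$, be a weak-star cluster point of $(q_k)$. Then $\Vert p\Vert+\Vert z\Vert\leq1$ and $a(p)+z(a)\geq1-\eta$.

For every $l$ we have $\dist(p,\conv\{q_k:k\geq l\})\leq\Vert z\Vert$. Otherwise some $x\in S_{Y^*}$ would satisfy $\inf_{k\geq l}x(q_k-p)>\Vert z\Vert$, and passing to the cluster point would give $z(x)>\Vert z\Vert$. So there are two disjointly supported convex combinations $q'$ and $q''$ of the $q_k$ which are within $\Vert z\Vert+\eta$ of $p$. Then
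$$2(1-\eta)\leq\Vert q'-q''\Vert\leq2\Vert z\Vert+2\eta.$$
Therefore $\Vert p\Vert\leq2\eta$, and $z(a)\geq1-3\eta$.
\end{proof}

Exact $L$-orthogonality is obtained in \cite[Lemma 2.12]{kssw} and \cite[Theorem 3.2]{rz} by meeting countably many conditions inside a weak-star compact ball. Such a procedure does not control a functional which is not weak-star continuous. We get around this by treating $N$ points at once, while keeping their average close in norm to a given vector.

\begin{theorem}\label{teoLemb}
Let $Y$ be an $L$-embedded Banach space with the Daugavet property. Then
$$d_N(Y^*,\omega,0)\leq\frac2N\qquad(N\in\mathbb N).$$
In particular, $Y^*$ has the $\omega$-perfect Daugavet property and the uniform Daugavet property.
\end{theorem}

\begin{proof}
Write $X:=Y^*$ and $X^*=Y\oplus_1Z$. Fix $b\in B_X$ and consider
$$\mathcal C:=\left\{(x_1,\ldots,x_N)\in B_X^N:\Bigl\Vert\sum_{s=1}^N(x_s-b)\Bigr\Vert\leq2\right\},$$
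which is non-empty and compact for the product of the weak-star topologies. Given $a\in S_X$, $1\leq r\leq N$ and $\eps>0$, the set
$$O(a,r,\eps):=\{(x_1,\ldots,x_N)\in\mathcal C:\Vert a+x_r\Vert>2-\eps\}$$
is open in $\mathcal C$. We will prove that it is dense. This is enough: if $A\subseteq S_X$ is countable, Baire's theorem provides a point common to all the sets $O(a,r,1/k)$ with $a\in A$, $r\leq N$ and $k\in\mathbb N$. The entries of that point lie in $\Lambda_0(A)$, and their average is within $2/N$ of $b$.

We claim first that, if $\Phi_1,\ldots,\Phi_N\in B_{X^{**}}$ and $\Psi:=\sum_s(\Phi_s-b)$ has norm at most $2$, then $(\Phi_s)_s$ belongs to the closure of $\mathcal C$ for the weak-star topology of $(X^{**})^N$. Indeed, let $V$ be a convex weak-star neighbourhood of $(\Phi_s)_s$ and let $\eta>0$. Goldstine's theorem gives a net $(y_1^\alpha,\ldots,y_N^\alpha,e^\alpha)$ in $(V\cap B_X^N)\times2B_X$ which is weak-star convergent to $(\Phi_1,\ldots,\Phi_N,\Psi)$. Then $\sum_s(y_s^\alpha-b)-e^\alpha\to0$ weakly in $X$. By Mazur's theorem there is $(y_s)_s\in V\cap B_X^N$ with $\Vert\sum_s(y_s-b)\Vert\leq2+\eta$. The points
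$$y_s':=b+\frac2{2+\eta}(y_s-b)$$
form an element of $\mathcal C$ and satisfy $\Vert y_s'-y_s\Vert\leq\eta$. The claim follows.

Now, for $x,x'\in X$, define $[x,x']\in X^{**}$ by
$$[x,x'](p+z):=x(p)+z(x')\qquad(p\in Y,\ z\in Z).$$
This depends linearly on the pair $(x,x')$, we have $[x,x]=x$, and $\Vert[x,x']\Vert\leq\max\{\Vert x\Vert,\Vert x'\Vert\}$ because the decomposition of $X^*$ is an $\ell_1$-sum. Given $(x_s)_s\in\mathcal C$, put
$$\Phi_r:=[x_r,a],\qquad\Phi_s:=[x_s,b]\quad(s\neq r).$$
These functionals lie in $B_{X^{**}}$, and
$$\sum_s(\Phi_s-b)=\Bigl[\sum_s(x_s-b),\,a-b\Bigr]$$
has norm at most $2$. By the claim, some net $(x_s^\alpha)_s$ in $\mathcal C$ converges to $(\Phi_s)_s$ in the weak-star topology of $(X^{**})^N$. Evaluating on $Y$, we see that it converges to $(x_s)_s$ in $\mathcal C$. By Lemma \ref{lemnorming} there is $z\in B_Z$ with $z(a)>1-\eps/2$, and
$$\Vert a+x_r^\alpha\Vert\geq z(a)+z(x_r^\alpha)\longrightarrow2z(a)>2-\eps.$$
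So the net is eventually in $O(a,r,\eps)$, and this set is dense.
\end{proof}

\begin{remark}
\begin{enumerate}
\item Theorem \ref{teoLemb} applies to every von Neumann algebra with the Daugavet property and to $H^\infty$, regarded as real spaces. Indeed, their preduals are $L$-embedded \cite[Example IV.1.1]{hww}, the Daugavet property passes to preduals, and $H^\infty$ has it by \cite{woj}.
\item The bound $2/N$ is sharp for $Y=L_1[0,1]$. Each point of $\Lambda_0(\{-\one\})$ has essential infimum $-1$, and a convex combination of at most $N$ points has a coefficient which is at least $1/N$.
\end{enumerate}
\end{remark}

\section{Finite values of the perfect index}\label{secperfect}
\bigskip

We turn to problem (c). The value $\pDau(X)=1$ is attained by $L_1$ spaces \cite{almr}, so fix an integer $m\geq2$ and an infinite cardinal $\kappa$. We will build a space in which $m$ given functions can come arbitrarily close to the value $1$ simultaneously, although at most $m-1$ of them can reach it.

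Let $K$ be the compact space $\{0,1\}^{\kappa^+}$ and put $\eps_k:=3^{-k}$ for $k\geq1$. Given $f=(f_1,\ldots,f_m)\in C(K)^m$, define $Mf\in C(K^m)$ by
$$Mf(t):=\frac1m\sum_{i=1}^mf_i(t_i).$$
Let $V$ be the closed subspace of $\ell_\infty(C(K^m))$ formed by the sequences $w=(w_k)$ such that $w_k(t)\to0$ for every $t\in K^m$. For $x=(f,w)\in C(K)^m\oplus V$, let $U_kx\in C(K^m)$ be the function determined by
\begin{equation}\label{eqU}
Mf=(1-\eps_k)U_kx+\eps_kw_k.
\end{equation}
In this section $X$ will be the space $C(K)^m\oplus V$ with the norm
$$\Vert x\Vert:=\max\left\{\max_i\Vert f_i\Vert_\infty,\ \sup_k\Vert w_k\Vert_\infty,\ \sup_k\Vert U_kx\Vert_\infty\right\}.$$
The third term is at most twice the maximum of the other two, so $X$ is a Banach space.

\begin{lemma}\label{lemflip}
Let $A\subseteq S_X$ with $\vert A\vert\leq\kappa$, let $i_0\in\{1,\ldots,m\}$, let $k_0,N\in\mathbb N$ and let $0<\eta\leq\eps_{k_0}$. If $b\in X$ and $\Vert b\Vert\leq1-\eta$, then there are $x_1,\ldots,x_N\in B_X$, whose average is within $2m/N$ of $b$, such that the following hold for every $r$ and every $a=(g,v)\in A$:
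\begin{enumerate}
\item $\Vert a+x_r\Vert\geq1+\Vert g_i\Vert_\infty$ for $i\neq i_0$, and $\Vert a+x_r\Vert\geq1-\eta+\Vert g_{i_0}\Vert_\infty$.
\item $\Vert a+x_r\Vert\geq1+\Vert v_k\Vert_\infty$ for every $k$.
\item $\Vert a+x_r\Vert\geq1+\Vert U_ka\Vert_\infty$ for every $k\leq k_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A continuous function on $K$ or on $K^m$ depends on countably many coordinates. So there is a countably infinite set $J\subseteq\kappa^+$ such that none of the functions $g_i$ and $v_k$, for $(g,v)\in A$, depends on the coordinates in $J$ of any of its variables. Call a subset of $K$ \textit{free} if it is non-empty, clopen and determined by the coordinates in $J$. If $D$ is free, then each $g_i$ takes all its values on $D$, and each $v_k$ and each $U_ka$ takes all its values on $D^m$.

Choose pairwise disjoint free sets $D_1,\ldots,D_N$ and fix $r$. Partition $D_r$ into free sets $P^\sigma$, $Q_k^\sigma$ and $R$, where $\sigma=\pm1$ and $k\leq k_0$. Choose also pairwise disjoint free sets $R_k^\sigma\subseteq R$, for $\sigma=\pm1$ and $k\in\mathbb N$. Write $b=(f,w)$ and define
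$$f_i':=\left\{\begin{array}{ll}
f_i&\mbox{off }D_r,\\
\sigma&\mbox{on }P^\sigma,\mbox{ if }i\neq i_0,\\
\sigma(1-\eta)&\mbox{on }P^\sigma,\mbox{ if }i=i_0,\\
\sigma(1-\eps_k)&\mbox{on }Q_k^\sigma,\\
0&\mbox{on }R.
\end{array}\right.$$
Then $\Vert f_i'\Vert_\infty\leq1$ for all $i$ and $\Vert f_{i_0}'\Vert_\infty\leq1-\eta$, so that
\begin{equation}\label{eqslack}
\Vert Mf'\Vert_\infty\leq1-\eta/m.
\end{equation}
Let $H_r$ be the clopen set of those $t\in K^m$ with some $t_i\in D_r$, and define
$$w_k':=\left\{\begin{array}{ll}
w_k&\mbox{off }H_r,\\
0&\mbox{on }(Q_k^\sigma)^m,\mbox{ if }k\leq k_0,\\
\sigma&\mbox{on }(R_k^\sigma)^m,\\
Mf'&\mbox{on the rest of }H_r,\mbox{ if }\eps_k>\eta/m,\\
0&\mbox{on the rest of }H_r,\mbox{ if }\eps_k\leq\eta/m.
\end{array}\right.$$
These functions are continuous and bounded by $1$. They tend to zero pointwise, because a point of $K^m$ lies in at most one of the sets $(R_k^\sigma)^m$. Hence $x_r:=(f',w')\in X$. In the five cases above, \eqref{eqU} shows that $U_kx_r$ equals
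$$U_kb,\qquad\sigma,\qquad-\frac{\sigma\eps_k}{1-\eps_k},\qquad Mf',\qquad\frac{Mf'}{1-\eps_k},$$
respectively. Each of these has modulus at most $1$, the last one by \eqref{eqslack}. So $x_r\in B_X$.

Assertion (1) follows by evaluating $g_i+f_i'$ on $P^\sigma$, where $\sigma$ is the sign of a value of $g_i$ of maximal modulus. In the same way, (2) follows by evaluating $v_k+w_k'$ on $(R_k^\sigma)^m$, and (3) by evaluating $U_k(a+x_r)$ on $(Q_k^\sigma)^m$.

Finally, a point of $K$ lies in at most one of the sets $D_r$, and a point of $K^m$ lies in at most $m$ of the sets $H_r$. Outside these sets, the functions which define the norm are the same for $x_r$ and for $b$. Thus the average of $x_1,\ldots,x_N$ is within $2m/N$ of $b$.
\end{proof}

\begin{theorem}\label{teoperfect}
For every integer $m\geq2$ and every infinite cardinal $\kappa$, the space $X$ satisfies
$$\pDau(X)=m\qquad\mbox{and}\qquad\Dau(X)>\kappa.$$
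In particular, the perfect Daugavet property does not imply the $2$-perfect Daugavet property.
\end{theorem}

\begin{proof}
Let $a=(g,v)\in S_X$. By \eqref{eqU} we have $U_ka-Mg=\eps_k(U_ka-v_k)$, so
\begin{equation}\label{eqtail}
\Vert U_ka\Vert_\infty\leq\max_i\Vert g_i\Vert_\infty+2\eps_k.
\end{equation}
Consequently, at least one of the following holds:
\begin{enumerate}
\item[(F)] $\Vert g_i\Vert_\infty=1$ for some $i$.
\item[(W)] $\sup_k\Vert v_k\Vert_\infty=1$.
\item[(U)] $\Vert U_ka\Vert_\infty=1$ for some $k$.
\end{enumerate}

Let us prove that $X$ has the $(m-1)$-perfect Daugavet property. Take $A\subseteq S_X$ with $\vert A\vert\leq m-1$, and $b\in X$ with $\Vert b\Vert<1$. For each $a\in A$ select one of the three alternatives, together with a corresponding $i$ in case (F) or a corresponding $k$ in case (U). At most $m-1$ indices $i$ have been selected, so we can take $i_0$ different from all of them. Take $k_0$ greater than all the selected $k$, and $\eta:=\min\{\eps_{k_0},1-\Vert b\Vert\}$. The points given by Lemma \ref{lemflip} then lie in $\Lambda_0(A)$. Letting $N\to\infty$ we get $b\in\overline{\conv}\,\Lambda_0(A)$, as required.

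For the $\kappa$-Daugavet property, take $A\subseteq S_X$ with $\vert A\vert\leq\kappa$, $0<\eps<1$ and $\Vert b\Vert<1$. Apply Lemma \ref{lemflip} with $3\eps_{k_0}\leq\eps$, with $\eta$ as before and with any $i_0$. If $a\in A$ satisfies (W), or satisfies (U) with some $k\leq k_0$, then $\Vert a+x_r\Vert=2$. Otherwise $\max_i\Vert g_i\Vert_\infty\geq1-2\eps_{k_0}$, by (F) or by \eqref{eqtail}, and so $\Vert a+x_r\Vert\geq2-3\eps_{k_0}$. Hence $x_r\in\Lambda_\eps(A)$, and $b\in\overline{\conv}\,\Lambda_\eps(A)$.

It remains to see that the $m$-perfect Daugavet property fails. Let $e_i:=(g,0)$, where $g_i=\one$ and the other entries of $g$ vanish. Since
$$\Vert U_ke_i\Vert_\infty=\frac1{m(1-\eps_k)}\leq\frac34,$$
we have $e_i\in S_X$. Suppose that $x=(f,w)\in B_X$ satisfies $\Vert e_i+x\Vert=2$ for $1\leq i\leq m$. The same estimate shows that $\Vert\one+f_i\Vert_\infty=2$, so $f_i(t_i)=1$ for some $t_i\in K$. At $t=(t_1,\ldots,t_m)$, equation \eqref{eqU} reads
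$$1=(1-\eps_k)U_kx(t)+\eps_kw_k(t).$$
Both $U_kx(t)$ and $w_k(t)$ are at most $1$, so $w_k(t)=1$ for every $k$. This contradicts $w\in V$. Therefore $\Lambda_0(\{e_1,\ldots,e_m\})=\emptyset$, and the theorem is proved.
\end{proof}

\section{Some remarks and open questions}\label{secopen}
\bigskip

The space $X$ of Theorem \ref{teodual} also shows that the ultrapowers of a dual space with the Daugavet property can fail that property. Indeed, let $\mathcal U$ be a free ultrafilter on $\mathbb N$, let $\eps:=(2-c)/2$, and let $b\in X_{\mathcal U}$ be the class of $(j_n\one)_n$. Suppose that $x\in B_{X_{\mathcal U}}$ satisfies $\Vert x-b\Vert>2-\eps$, and represent it by a sequence $(x^n)_n$ in $B_X$. By \eqref{eqcoord}, $x^n(n)\in\Lambda_\eps(\{-\one\})$ for $\mathcal U$-almost all $n$. Lemma \ref{lemslow} now implies that all convex combinations of such points $x$ are at distance at least $\eps$ from $b$.

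If $Y$ is separable, the set $\mathcal C$ in the proof of Theorem \ref{teoLemb} is compact, metrisable and convex. So it is not covered by fewer than $\mathrm{cov}(\mathcal M)$ nowhere dense sets, where $\mathcal M$ is the meagre ideal. The same proof then gives $\pDau(Y^*)\geq\mathrm{cov}(\mathcal M)$. Comparing this with Theorem \ref{teodual}, one may wonder which uncountable values occur among dual spaces.

\begin{question}
Can one construct in ZFC a dual Banach space $X$ with $\Dau(X)=\omega_1$?
\end{question}

The proof of Theorem \ref{teoperfect} depends on the pointwise convergence to zero in the definition of $V$, a condition which is destroyed by pointwise limits. We do not know whether such an example can be a dual space.

\begin{question}
Is there a dual Banach space $X$ with $1<\pDau(X)<\omega$?
\end{question}

\end{document}
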